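\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A remark on the degrees of resistance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is proved that a resistance-regular graph can have any number of distinct
vertex degrees, and that every finite list of integers is, up to translation and
uniform repetition, the degree sequence of such a graph.
\end{abstract}
\maketitle

\section{Introduction and main results}
A connected simple graph, regarded as a network of unit resistors, is called
resistance-regular if the sum $\sum_y R(x,y)$ of the effective resistances from a
vertex $x$ does not depend on $x$. Effective resistance was promoted as a graph
metric in \cite{KR}, and resistance-regular graphs were studied in \cite{ZWB}.
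Every connected walk-regular graph has this property. Nonregular examples were
found recently by Khan and Haidar \cite{KH}. They report examples with up to four
distinct degrees, and leave open whether the number of distinct degrees can be
arbitrarily large \cite[Section~6.5]{KH}.

We answer this question affirmatively, and show that the degrees can even be
prescribed up to a common additive constant.

\begin{theorem}\label{main}
Let $t_1,\dots,t_k$ be nonnegative integers, not necessarily distinct. For
infinitely many $d$ there is a resistance-regular graph whose vertices fall into
$k$ classes of equal size, such that every vertex in the $i$th class has degree
$d-t_i$.
\end{theorem}

\begin{proof}
We write $[n]=\{1,\dots,n\}$, and $J$ for an all-ones matrix. Put
$\lambda^+=1/\lambda$ for $\lambda\neq0$ and $0^+=0$. Functions are applied to
real symmetric matrices through the spectral decomposition. If $L$ is the
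Laplacian of a connected graph on $n$ vertices, then
$R(x,y)=L^+_{xx}+L^+_{yy}-2L^+_{xy}$, and the rows of $L^+$ sum to zero. Hence
$\sum_yR(x,y)=nL^+_{xx}+\operatorname{tr}L^+$, and our task is to make the
diagonal of $L^+$ constant.

Step~1 defines the error which the unequal degrees will cause. Steps~2--4 produce
a regular graph $Z$ carrying exactly the opposite error, and Step~5 builds the
required graph from $Z$. For $z\geq1$ and $|\theta|\leq1$ let
\[
\kappa_z(\theta):=\frac{(z-\theta)^++(z+\theta)^+}{2}-\frac1z .
\]
This is an even function of $\theta$, equal to $\theta^2/(z(z^2-\theta^2))$ when
$|\theta|<1$.

\smallskip\noindent\emph{Step 1: the error.}
Let $T\geq\max\{2,t_1,\dots,t_k\}$ be an integer and let $\alpha>0$ be rational.
Both will be fixed in Step~2. Put
\[
\nu:=1+T\alpha,\qquad \mathcal N:=\{1,\ \nu-\alpha,\ \nu\},\qquad
F(u):=\frac1{\nu-\alpha u}-\frac1\nu .
\]
For $i\in[k]$ let $\sigma_1,\dots,\sigma_T$ be independent random signs, where
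$\sigma_j=1$ for $j\leq t_i$ and $\sigma_j$ is uniform on $\{\pm1\}$ for $j>t_i$.
Define rational numbers $a_i$, $b_i$ and an affine function $\ell_i$ by
\begin{equation}\label{ab}
\begin{gathered}
\alpha a_i:=\sum_{j=1}^T\mathbb E\,F(\sigma_j),\qquad
T\alpha^2b_i:=\mathbb E\,F(\sigma_1+\dots+\sigma_T)-\alpha a_i,\\
\ell_i(z):=a_i+b_i(\nu-z).
\end{gathered}
\end{equation}
For fixed $T$ and $|u|\leq T$ we have
$F(u)=\alpha u/\nu^2+\alpha^2u^2/\nu^3+O(\alpha^3)$. Moreover
$\mathbb E\sum_j\sigma_j=t_i$ and $\mathbb E(\sum_j\sigma_j)^2=t_i^2+T-t_i$.
Therefore
\begin{equation}\label{limits}
a_i\to t_i\quad\text{and}\quad b_i\to t_i(t_i-1)/T\qquad\text{as }\alpha\to0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the parameters.}
We claim that one can choose $T$, $\alpha$, a rational $\varepsilon\in(0,1/10)$,
and rational numbers $\theta_{ih}$, $m_{ih}$ for $i\in[k]$, $h\in[4]$, with
\begin{equation}\label{range}
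|\theta_{ih}-(1-2\varepsilon)|<\varepsilon/4,\qquad 0<m_{ih}<2,
\end{equation}
so that the following holds. Put $\tau_h:=h\varepsilon/20$ and
\[
\mu_i(f):=\frac1{16}\sum_{h=1}^4f(\theta_{ih})+\sum_{h=1}^4m_{ih}f(\tau_h).
\]
Then
\begin{equation}\label{match}
\mu_i(\theta\mapsto\theta^2)\quad\text{and}\quad
\mu_i(\kappa_z)+\ell_i(z)\ \ (z\in\mathcal N)\quad\text{do not depend on }i.
\end{equation}

We first solve a limiting version of \eqref{match} over the reals. For
$|\theta|<1$ let
\[
\Phi(\theta):=\Bigl(\theta^2,\ \kappa_z(\theta),\ \partial_z\kappa_z(\theta),\
\tfrac12\partial_z^2\kappa_z(\theta)\Bigr)\Big|_{z=1}\in\mathbb R^4 .
\]
Substitute $\theta=1-\varepsilon\xi$, subtract $1$ from the first coordinate, and
multiply the four coordinates by $\varepsilon^{-1}$, $\varepsilon$,
$\varepsilon^2$, $\varepsilon^3$, respectively. The resulting vector
$\Psi(\varepsilon,\xi)$ extends smoothly to $\varepsilon=0$ for $\xi>0$, with
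\[
\Psi(0,\xi)=\bigl(-2\xi,\ \tfrac12\xi^{-1},\ -\tfrac12\xi^{-2},\
\tfrac12\xi^{-3}\bigr).
\]
Fix distinct rationals $\xi_1^*,\dots,\xi_4^*$ in $(7/4,9/4)$. By Descartes' rule
of signs, a nontrivial linear combination of $1,\xi^{-2},\xi^{-3},\xi^{-4}$ has at
most three positive zeros. So the map
$(\xi_1,\dots,\xi_4)\mapsto\sum_h\Psi(0,\xi_h)$ has invertible derivative at
$\xi^*$. By the implicit function theorem, for all small $\varepsilon$ and each
$i$, the equation
\[
\sum_h\Psi(\varepsilon,\xi_h)=\sum_h\Psi(\varepsilon,\xi^*_h)
-(0,16\varepsilon t_i,0,0)
\]
has a solution in $(7/4,9/4)^4$. Fix such a rational $\varepsilon\in(0,1/10)$ and
put $\theta_h^*:=1-\varepsilon\xi_h^*$. We have found real numbers
$\vartheta_{ih}$ with $|\vartheta_{ih}-(1-2\varepsilon)|<\varepsilon/4$ and
\begin{equation}\label{real}
\frac1{16}\sum_h\bigl(\Phi(\theta^*_h)-\Phi(\vartheta_{ih})\bigr)=(0,t_i,0,0).
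\end{equation}

Next we use the $m_{ih}$ to obtain an exact rational solution. Let
$\Phi_\alpha(\theta)\in\mathbb R^4$ consist of $\theta^2$ followed by the divided
differences of $z\mapsto\kappa_z(\theta)$ at the nodes $(\nu)$,
$(\nu,\nu-\alpha)$ and $(\nu,\nu-\alpha,1)$. These three divided differences
determine the values of a function on $\mathcal N$, and for $\ell_i$ they are
$a_i,-b_i,0$. Thus \eqref{match} holds provided that, for every $i$,
\begin{equation}\label{linear}
\sum_h(m_{ih}-1)\Phi_\alpha(\tau_h)
=\frac1{16}\sum_h\bigl(\Phi_\alpha(\theta_h^*)-\Phi_\alpha(\theta_{ih})\bigr)
-(0,a_i,-b_i,0).
\end{equation}
Regard \eqref{linear} as a linear system for $m_{i1},\dots,m_{i4}$. Keep $T$ fixed
and let $\alpha\to0$ and $\theta_{ih}\to\vartheta_{ih}$ through rational values.
Then $\Phi_\alpha\to\Phi$ locally uniformly, so by \eqref{limits} and \eqref{real}
the system tends to
\begin{equation}\label{limitsystem}
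\sum_h(m_{ih}-1)\Phi(\tau_h)=(0,\,0,\,t_i(t_i-1)/T,\,0).
\end{equation}
The coordinates of $\Phi(\theta)$ arise from the functions
$\theta^2(1-\theta^2)^{-l}$, $0\leq l\leq3$, by an invertible triangular
transformation. By Vandermonde's determinant, the vectors
$\Phi(\tau_1),\dots,\Phi(\tau_4)$ are therefore linearly independent, and they do
not depend on $T$. Fix $T$ so large that the solution of \eqref{limitsystem} has
$|m_{ih}-1|<1/2$ for all $i$ and $h$. Then fix a small rational $\alpha$, and
rational $\theta_{ih}$ close to $\vartheta_{ih}$. Now \eqref{linear} is a
nonsingular system with rational coefficients, and \eqref{range} holds. This
proves the claim.

\smallskip\noindent\emph{Step 3: a weighted graph.}
Take a positive integer $B$ for which $B/16$ and all $m_{ih}B$ are integers. Let
\[
\Omega_i:=[B/16]\times\mathbb F_2^3\times[m_{i1}B]\times\dots\times[m_{i4}B]
\times[n_i],
\]
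where the $n_i$ are chosen so that $|\Omega_i|=\Delta B$ for a positive integer
$\Delta$ independent of $i$. Call the first six coordinates
$\omega_0,\lambda,\omega_1,\dots,\omega_4$. For a character $\chi$ of
$\mathbb F_2^3$, let $E_\chi$ be the orthogonal projection of
$\mathbb R^{\Omega_i}$ onto the functions $\chi(\lambda)f(\omega_0)$. For
$h\in[4]$, let $E_h$ be the projection onto the functions of $\omega_h$. The
entries of $\Delta E_\chi$ are $\chi(\lambda+\lambda')/16$ if $\omega_0=\omega_0'$
and $0$ otherwise. Those of $\Delta E_h$ are $m_{ih}$ if $\omega_h=\omega_h'$ and
$0$ otherwise.

Put $\theta_\chi:=1-\varepsilon$ for the trivial character. Let $\theta_\chi$ take
the values $\theta_{i1},\dots,\theta_{i4}$ on four of the other characters, and
the value $1-2\varepsilon$ on the remaining three. On the disjoint union $\Omega$
of the $\Omega_i$ define
\[
W:=\frac{\varepsilon}{2|\Omega|}J+\bigoplus_{i=1}^k
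\Bigl(\sum_\chi\theta_\chi E_\chi+\sum_h\tau_hE_h\Bigr).
\]
This matrix is rational and symmetric, and its row sums are $1$, since
$\sum_h\tau_h=\varepsilon/2$. For $\lambda\neq0$, \eqref{range} gives
\[
\sum_\chi\theta_\chi\chi(\lambda)
=\sum_\chi(\theta_\chi-1+2\varepsilon)\chi(\lambda)
>\varepsilon-4\cdot\varepsilon/4=0,
\]
and for $\lambda=0$ the left-hand side is positive as well. Consequently
\[
0<\Delta W_{xy}\leq\varepsilon/2+1/2+\varepsilon<1\qquad(x,y\in\Omega).
\]

The ranges of the $E_\chi$ and the $E_h$ become mutually orthogonal once the
constant functions on $\Omega_i$ are removed from them. They are then eigenspaces
of $W$, with eigenvalues $\theta_\chi$ and $\tau_h$. On the functions which are
constant on every $\Omega_i$, the matrix $W$ acts as
$(1-\varepsilon/2)I+\varepsilon J/(2k)$. It vanishes on the orthogonal complement
of all these spaces. So for every $f$ with $f(0)=0$ there is a constant $c_f$,
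independent of $i$, such that
\begin{equation}\label{W}
\Delta f(W)_{xx}=\mu_i(f)+c_f\qquad(x\in\Omega_i).
\end{equation}
In particular, $W^2$ has constant diagonal by \eqref{match}.

\smallskip\noindent\emph{Step 4: a regular simple graph.}
Let $q$ be a common denominator of the numbers $w_{xy}:=\Delta W_{xy}$. For an
ordered pair $(x,y)\in\Omega^2$ write $w_{xy}=p/q$, so that $0<p<q$, and put
$r:=p(q-p)$. Let $Y_{xy}$ be the set of triples $(c,l,S)$, where $c\in[q]^r$,
$l\in[r]$, and $S$ is a $p$-subset of $[q]$. Let $Y:=\prod_{(x,y)}Y_{xy}$.

Define a bipartite graph $Z$, both of whose sides are copies of $\Omega\times Y$,
as follows. Given a left vertex $(x,\zeta)$ and a right vertex $(y,\zeta')$, let
$(c,l,S)$ and $(c',l',S')$ be the $(x,y)$-coordinates of $\zeta$ and $\zeta'$.
Join the two vertices if $c_{l'}\in S'$. Let $V_i$ be the set of vertices, on
either side, whose first coordinate lies in $\Omega_i$.

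The $(x,y)$-block $A_{xy}$ of the biadjacency matrix has $w_{xy}|Y|$ ones in each
row and in each column. Thus $Z$ is regular of degree $D:=\Delta|Y|$. Put
$C_{xy}:=(A_{xy}-w_{xy}J)/D$. For a uniformly random $p$-subset $S$ and
$e,\tilde e\in[q]$, the events $e\in S$ and $\tilde e\in S$ have covariance
$w_{xy}(1-w_{xy})(q\delta_{e\tilde e}-1)/(q-1)$. By the choice of $r$ it follows
that
\[
(C_{xy}C_{xy}^{\mathsf T})_{\zeta\tilde\zeta}
=\eta^2\sum_{l=1}^r\frac{q\delta_{c_l\tilde c_l}-1}{|Y|},\qquad
\eta:=\frac1{\Delta q\sqrt{q-1}}<1 .
\]
The sum is the matrix of an orthogonal projection, so every nonzero singular value
of $C_{xy}$ equals $\eta$. The rows and the columns of $C_{xy}$ are functions of
the $(x,y)$-coordinate alone, with mean zero. Hence distinct blocks have
orthogonal row spaces and orthogonal column spaces, and every nonzero singular
value of the block matrix $C:=(C_{xy})$ equals $\eta$, too.

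Let $Q$ be the adjacency matrix of $Z$ divided by $D$. Its off-diagonal block is
$W\otimes J/|Y|+C$. Therefore $Q^2$ restricts to
$W^2\otimes J/|Y|+CC^{\mathsf T}$ on the left side and to
$W^2\otimes J/|Y|+C^{\mathsf T}C$ on the right side, and in both cases the two
summands have orthogonal ranges. Since $W$ is positive and $\eta<1$, the
eigenvalue $1$ of $Q$ is simple. Since $(Q^2)_{vv}=1/D$ and $W^2$ has constant
diagonal, all diagonal entries of $CC^{\mathsf T}$ and $C^{\mathsf T}C$ have the
same value $\gamma$. So for every even $f$ with $f(0)=0$, and every vertex $v$
with first coordinate $x$,
\begin{equation}\label{Q}
Df(Q)_{vv}=\Delta f(W)_{xx}+D\gamma\eta^{-2}f(\eta).
\end{equation}
As $Z$ is bipartite, odd functions of $Q$ have zero diagonal, and thus
\[
g_v(z):=D\bigl((zI-Q)^+_{vv}-1/z\bigr)=D\kappa_z(Q)_{vv}.
\]
By \eqref{match}, \eqref{W} and \eqref{Q} there is a function $g$ on $\mathcal N$
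such that
\begin{equation}\label{g}
g_v(z)+\ell_i(z)=g(z)\qquad(i\in[k],\ v\in V_i,\ z\in\mathcal N).
\end{equation}

\smallskip\noindent\emph{Step 5: the graph of the theorem.}
Choose a multiple $s$ of $2^T$ such that, with $N:=sD$, the number $M:=\alpha N$
is an integer and a product of prime powers, each at least $T$. There are
infinitely many such $s$. Indeed, if $\alpha D=u_1/u_2$ with positive integers
$u_1,u_2$, then $s=2^Tu_2(2u_1)^e$ works for all large $e$.

Let $\mathcal F$ be a ring of order $M$ which is a product of fields of order at
least $T$. Pick $\beta_1,\dots,\beta_T\in\mathcal F$ with invertible differences.
The $j$-lines of $\mathcal F^2$ are the level sets of
$(x_1,x_2)\mapsto x_2-\beta_jx_1$. Each has $M$ points, and for $j\neq j'$ a
$j$-line meets a $j'$-line in exactly one point. Let
$U:=\mathbb F_2^T\times[s/2^T]$, on which the standard basis vectors $e_j$ of
$\mathbb F_2^T$ act by translation.

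The graph $G$ has vertex set $V(Z)\times U\times\mathcal F^2$. Its $i$th class is
$V_i\times U\times\mathcal F^2$, and a vertex $(v,u,x)$ in this class is joined to
\begin{enumerate}
\item[(a)] $(v',u',x)$, for every neighbour $v'$ of $v$ in $Z$ and every
$u'\in U$;
\item[(b)] $(v,u,x')$, for every $j\leq t_i$ and every $x'\neq x$ on the $j$-line
through $x$;
\item[(c)] $(v,u+e_j,x')$, for every $j>t_i$ and every $x'$ on the $j$-line
through $x$.
\end{enumerate}
This relation is symmetric, and the listed neighbours are distinct from each other
and from $(v,u,x)$. So $G$ is simple, its classes have equal size, and the degree
in the $i$th class is $N+TM-t_i=\nu N-t_i$.

Let $\Pi_i$ be the coordinate projection onto $V_i$, and let $P_j$ be the
orthogonal projection onto the functions on $\mathcal F^2$ which are constant on
$j$-lines. Let $X_{ij}$ be the identity on $\mathbb R^U$ if $j\leq t_i$, and
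translation by $e_j$ if $j>t_i$. The Laplacian of $G$ is
\[
L=L_0-DQ\otimes J\otimes I,\qquad\text{where}\quad
L_0:=\nu NI-M\sum_{i,j}\Pi_i\otimes X_{ij}\otimes P_j .
\]
The matrix $L_0$ is positive definite, because $TM<\nu N$. The space
$\mathbb R^{\mathcal F^2}$ is the orthogonal sum of the following pieces, and the
projection onto each piece has constant diagonal.
\begin{itemize}
\item The constants. Here every $P_j$ is the identity, and the diagonal entry is
$1/M^2$.
\item For each $j$, the functions of mean zero which are constant on $j$-lines.
Here $P_j$ is the identity and the other $P_{j'}$ vanish. The diagonal entry is
$(M-1)/M^2$.
\item The remainder, where every $P_j$ vanishes.
\end{itemize}
The $X_{ij}$ are simultaneously diagonalized by the characters of $\mathbb F_2^T$,
and at a random character their eigenvalues are the signs $\sigma_j$ of Step~1. By
\eqref{ab}, the diagonal entry of $L_0^{-1}$ at a vertex of the $i$th class is
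therefore
\begin{equation}\label{L0}
\frac1N\Bigl(\frac1\nu+\frac{M-1}{M^2}\,\alpha a_i
+\frac{\alpha a_i+T\alpha^2b_i}{M^2}\Bigr)
=\frac1{\nu N}+\frac1{N^2}\Bigl(a_i+\frac{Tb_i}N\Bigr).
\end{equation}

Both $L$ and $L_0$ preserve the space of functions independent of $u$, and they
agree on its orthogonal complement. On that space they split along the above
pieces as $N(zI-Q)$ and $NzI$, where $z$ equals $1$, $\nu-\alpha$ and $\nu$ on the
three kinds of piece, in the order listed. As the largest eigenvalue $1$ of $Q$ is
simple, $L$ has a one-dimensional kernel, and $G$ is connected. The projection
onto the constants in $\mathbb R^U$ has diagonal $1/s=D/N$. So the diagonal entry
of $L^+-L_0^{-1}$ at $(v,u,x)$ is $\Lambda(g_v)/N^2$, where
\[
\Lambda(f):=\frac{f(1)}{M^2}+\frac{T(M-1)}{M^2}f(\nu-\alpha)
+\Bigl(1-\frac{1+T(M-1)}{M^2}\Bigr)f(\nu).
\]
Now
\[
\Lambda(\ell_i)=a_i+b_i\,\frac{T\alpha+T(M-1)\alpha}{M^2}=a_i+\frac{Tb_i}N .
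\]
Adding \eqref{L0} and using \eqref{g}, we find that every diagonal entry of $L^+$
equals
\[
\frac1{\nu N}+\frac{\Lambda(g_v+\ell_i)}{N^2}
=\frac1{\nu N}+\frac{\Lambda(g)}{N^2}.
\]
Hence $G$ is resistance-regular, and $d=\nu N$ takes infinitely many values.
\end{proof}

Taking $t_i=i-1$ in Theorem~\ref{main} gives resistance-regular graphs whose
degrees are exactly $k$ consecutive integers, for every $k$. Several ingredients
of the proof have appeared before. Blowing up the vertices of a smaller graph is
also how many of the examples in \cite{KH} arise, though no result of that paper
is needed here. The lines of Step~5 come from MacNeish's product construction of
orthogonal Latin squares \cite{MN}. Giving each pair $(x,y)$ a coordinate of its
own, as in Step~4, is in the spirit of the constructions of strongly regular
graphs by Wallis \cite{WAL} and Fon-Der-Flaass \cite{FDF}.

\begin{remark}
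The construction can be understood as follows. Attaching $t_i$ loops to each
vertex of the $i$th class makes $G$ regular and leaves its Laplacian unchanged.
All Laplacian eigenvalues are then fixed multiples of $N$, and almost all of them
equal $\nu N$. As a result, each diagonal entry of $L^+$ is a polynomial in $1/N$,
and only three of its coefficients can depend on the vertex. The loops raise the
entry by roughly $t_i/N^2$, and the eigenvalues $\theta_{ih}$ of $Q$, which lie
close to $1$, lower it by about the same amount. The multiplicities of the small
eigenvalues $\tau_h$ enter linearly, which is why the remaining discrepancy can be
removed exactly.
\end{remark}

Three comments close the note.

First, if $L^+$ has constant diagonal and the graph has $n$ vertices, then
$\sum_{y\sim x}R(x,y)=2(LL^+)_{xx}=2-2/n$ for every $x$. By Kirchhoff's theorem,
all vertices of the graphs in Theorem~\ref{main} thus have the same expected
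degree in a uniformly random spanning tree. In the terminology of \cite{DL}, these
graphs have constant resistance curvature.

Secondly, the additive constant $d$ cannot be chosen freely. A cut vertex has
degree at least $2$ in every spanning tree, so a resistance-regular graph on at
least three vertices has no cut vertex, and in particular no vertex of degree one.

Finally, the graphs constructed here are very large compared with $k$, and the
ratio of their largest to their smallest degree is close to $1$. We do not
determine how fast the number of distinct degrees can grow with the number of
vertices.

\begin{thebibliography}{9}
\bibitem{DL} K.~Devriendt, R.~Lambiotte, \emph{Discrete curvature on graphs from
the effective resistance}, J. Phys. Complex. \textbf{3} (2022), 025008.
\bibitem{FDF} D.G.~Fon-Der-Flaass, \emph{New prolific constructions of strongly
regular graphs}, Adv. Geom. \textbf{2} (2002), 301--306.
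\bibitem{KH} M.~ul Islam Khan, G.~Haidar, \emph{Resistance-regular graphs need not
be regular}, arXiv:2611.21670 (2026).
\bibitem{KR} D.J.~Klein, M.~Randi\'c, \emph{Resistance distance}, J. Math. Chem.
\textbf{12} (1993), 81--95.
\bibitem{MN} H.F.~MacNeish, \emph{Euler squares}, Ann. of Math. \textbf{23}
(1922), 221--227.
\bibitem{WAL} W.D.~Wallis, \emph{Construction of strongly regular graphs using
affine designs}, Bull. Austral. Math. Soc. \textbf{4} (1971), 41--49.
\bibitem{ZWB} J.~Zhou, Z.~Wang, C.~Bu, \emph{On the resistance matrix of a graph},
Electron. J. Combin. \textbf{23} (2016), \#P1.41.
\end{thebibliography}
\end{document}
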